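\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=3em,itemsep=3pt,topsep=5pt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\title[Conjugate curves and rational equivalence closures]{Conjugate curves and the closure of rational equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Hu proved that the algebraically trivial cycles on a complex projective variety, taken modulo the closure of rational equivalence, form a weak product of circles, and that the quotient map is a trivial bundle with path connected, locally contractible fiber. We give a short proof of the full theorem. The Jacobian of a curve of cycles maps onto a torus in the quotient, and this torus does not change when the curve is conjugated by an automorphism of $\C$ over a countable field of definition. One curve through a generic point therefore accounts for a whole component of a Chow variety. The proof needs neither Roitman's theorem, nor Albanese varieties, nor resolution of singularities.
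\end{abstract}
\maketitle

\section{Introduction}
A limit of rationally trivial cycles may have a nonzero Chow class. To obtain a Hausdorff group of cycle classes one must therefore divide by the closure of rational equivalence. It is natural to ask what the resulting quotient looks like, and how the homotopy of the cycle space is shared between the quotient and the closure.

Lima-Filho suggested that the complicated part of the homotopy should lie in the closure \cite[Section 3.5.3]{LF04}. Hu turned this suggestion into a structure theorem \cite[Theorem 1.1]{Hu}, which is the starting point of the later work of Chen and Hu \cite{ChenHu}. The central difficulty is to show that the cycles of bounded degree map into a single torus of finite dimension in the quotient. Hu resolves the singularities of each component of a Chow variety. He then uses Roitman's torsion theorem \cite{Roitman} to identify the closure of rational equivalence for zero-cycles on the resolution with the Albanese kernel, and takes the image of the Albanese variety as the required torus.

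We obtain the torus from the Jacobian of one curve, working directly on the singular Chow variety. What replaces Roitman's theorem is the fact that the conjugates of a generic point under field automorphisms are dense.

\medskip
\noindent\textit{Conventions.}
Varieties are complex and reduced, and topological terms refer to the analytic topology on their points. We fix a projective variety $X$ and an integer $p$. Let $Z=Z_p(X)$ be the group of $p$-cycles with the Chow topology, and let $R\subset G\subset Z$ be the subgroups of rationally trivial and of algebraically trivial cycles. Set
\[
 H=\overline R,\qquad Q=G/H,\qquad q:G\longrightarrow Q,\qquad \Lambda=\pi_1Q,
\]
with the subspace topology on $H$ and the quotient topology on $Q$. In \cite{Hu} the groups $H$, $Q$ and $\Lambda$ are called $\operatorname{CR}_p(X)$, $Q_p(X)$ and $\Lambda_p(X)$. Homotopy groups are based at zero, and Lawson homology is $L_pH_{2p+m}(X)=\pi_mZ$.

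A \emph{torus} is a compact connected abelian Lie group, and $\T=\R/\Z$. A \emph{weak product} of circles is a direct sum $\bigoplus_{j\in I}\T$ with the final topology of its finite coordinate tori. As in \cite{Hu}, a space is \emph{locally contractible} if each neighborhood $O$ of each point contains a neighborhood of that point which can be contracted within $O$.

\begin{theorem}[Hu]\label{thm:main}
Suppose that $X$ is connected of dimension $n\geq1$, possibly singular or reducible, and that $0\leq p<n$.
\begin{enumerate}
\item The group $Q$ is the union of an increasing sequence of closed subgroups $\A_1\subset\A_2\subset\cdots$ which are tori, and it carries the final topology of this sequence. As a topological group it is isomorphic to a weak product of finitely or countably many circles. Its homotopy groups vanish in degrees $m\geq2$.
\item There is a continuous section $s$ of $q$ with $s(0)=0$, and
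\begin{equation}\label{eq:product}
 H\times Q\longrightarrow G,\qquad (h,t)\longmapsto h+s(t)
\end{equation}
is a homeomorphism over $Q$. The map $q$ is a numerable principal $H$-bundle and a Hurewicz fibration. The space $H$ is path connected and locally contractible, and has the homotopy type of a CW complex. If $Q\neq0$, then $q$ has no additive section.
\item The group $\Lambda$ equals $\operatorname{colim}_dH_1(\A_d,\Z)$ and is free abelian of at most countable rank. The inclusion of $H$ and the map $q$ induce an exact sequence
\[
 0\longrightarrow\pi_1H\longrightarrow L_pH_{2p+1}(X)\xrightarrow{\ q_*\ }\Lambda\longrightarrow0
\]
and isomorphisms $\pi_mH\cong L_pH_{2p+m}(X)$ for all $m\geq2$.
\end{enumerate}
\end{theorem}

The main step can be described in a few lines. A family $f$ of cycles over a curve $C$ maps the Jacobian of $C$ onto a torus $T_f\subset Q$. Let $k$ be a countable algebraically closed field of definition. Automorphisms of $\C$ over $k$ do not change the image in $Q$ of a torsion cycle class. Since torsion is dense in a Jacobian, all conjugates of $f$ have the same torus. Now join a $k$-point of an irreducible parameter variety $V$ to a generic point by a curve $f$. The conjugates of this curve all pass through the $k$-point, and they cover a dense subset of $V$. Hence all of $V$ maps into one coset of $T_f$.

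Several ingredients have earlier sources. The invariance of torsion is a weak form of the rigidity of Suslin \cite{Suslin} and Lecomte \cite{Lecomte}, and we prove it by their device, the divisibility of Jacobians. Achter, Casalaina-Martin and Vial \cite[Section 2]{ACMV} combine field automorphisms with density of torsion to descend algebraic intermediate Jacobians. Approximation by torsion points of Jacobians also occurs in \cite[Proposition 3.3]{Hu}. The passage from the tori to part (i), and the construction of a section one circle at a time, follow \cite[Sections 4 and 5]{Hu}. Our contribution is the conjugation argument for the tori. We also reorder the topology so that the global section comes first. The bundle assertions are then immediate, and the fibration theorems of Dold and Sch\"on used in \cite{Hu} are not needed.

Section~\ref{sec:cycles} lists the standard facts that we quote, and Section~\ref{sec:jacobians} defines the tori $T_f$. Section~\ref{sec:tori} contains the conjugation argument and proves part (i). Parts (ii) and (iii) are proved in Section~\ref{sec:section}. No result of \cite{Hu} or \cite{ChenHu} is assumed.

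\section{Cycle groups and their generators}\label{sec:cycles}
Embed $X$ in a projective space. Let $M=\coprod_{d\geq0}C_{p,d}(X)$ be the union of the Chow varieties of effective $p$-cycles. Addition in $M$ is multiplication of Chow forms, so it is a morphism. Put
\[
 P=M\times M,\qquad \delta:P\longrightarrow Z,\qquad \delta(a,b)=a-b,
\]
and regard $M$ as the subspace $M\times\{0\}$ of $P$. In each bidegree, $P$ has finitely many irreducible components, all projective. The Chow topology is the quotient topology for $\delta$. Thus a set $F\subset Z$ is closed exactly when $\delta^{-1}(F)$ meets every irreducible component of $P$ in a closed set.

By a \emph{curve} in a variety we mean a morphism to it from a smooth connected projective curve. We quote three facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The space $Z$ is a Hausdorff topological group \cite[Section 3.2]{LF04}, and it admits a CW structure \cite[Theorem 1.5(d)]{Fri98}.
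\item\label{F2} The group $G$ is generated by the cycles $f(x)-f(y)$, where $f:C\to M$ is a curve and $x,y\in C$. The group $R$ is generated by those with $C=\PP^1$ \cite[Sections 1.6 and 10.3]{Fulton}.
\item\label{F3} Any two points of an irreducible projective variety lie on the image of a curve in it. This is the lemma in \cite[Section 6]{Mumford}, followed by normalization.
\end{enumerate}

\begin{lemma}\label{lem:components}
For every irreducible closed subvariety $V\subset P$, the set $\delta(V)$ lies in one coset of $G$. The group $G$ is open, closed and path connected, and $H$ is a connected subgroup of $G$.
\end{lemma}
\begin{proof}
The first assertion follows from \ref{F3} and \ref{F2}. It shows that the inverse images under $\delta$ of $G$ and of its complement are unions of irreducible components. Both sets are therefore closed. Moving $x$ to $y$ along $C$ joins a generator in \ref{F2} to zero within $G$, and within $R$ if $C=\PP^1$. So $G$ and $R$ are path connected, and $H=\overline R$ is connected and contained in $G$.
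\end{proof}

In particular, $G$ is a CW complex and $\pi_mG=\pi_mZ$ for $m\geq1$. The group $Q$ is Hausdorff because $H$ is closed.

\section{Jacobians of parameter curves}\label{sec:jacobians}
Let $f:C\to P$ be a curve. Write $\operatorname{Div}^0(C)$ for the group of divisors of degree zero and $J(C)$ for the Jacobian. By \ref{F2} there is a homomorphism
\[
 f_*:\operatorname{Div}^0(C)\longrightarrow G,\qquad
 f_*\Bigl(\sum n_ix_i\Bigr)=\sum n_i\,\delta(f(x_i)).
\]
It sends principal divisors into $R$. Indeed, a nonconstant function $C\to\PP^1$ of degree $e$ defines a morphism $\PP^1\to\operatorname{Sym}^eC$ by taking fibers. Summing either coordinate of $f$ over the fibers gives a morphism $\PP^1\to M$, to which \ref{F2} applies. Hence $qf_*$ induces a homomorphism
\[
 \alpha_f:J(C)\longrightarrow Q.
\]
We denote its image by $T_f$. This group is generated by the differences
\begin{equation}\label{eq:generators}
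 q\bigl(\delta(f(x))-\delta(f(y))\bigr),\qquad x,y\in C.
\end{equation}

\begin{lemma}\label{lem:jacobian}
On a neighborhood of zero in $J(C)$ there is a continuous map $\ell_f$ to $G$ with $\ell_f(0)=0$ and $q\ell_f=\alpha_f$. The homomorphism $\alpha_f$ is continuous, and every finite sum $T_{f_1}+\dots+T_{f_a}$ is a torus and is closed in $Q$.
\end{lemma}
\begin{proof}
Let $g$ be the genus of $C$; for $g=0$ take $\ell_f=0$. Otherwise fix $x_0\in C$. The map
\[
 C^g\longrightarrow J(C),\qquad (x_1,\dots,x_g)\longmapsto[x_1+\dots+x_g-gx_0]
\]
is onto by Jacobi inversion. It therefore has a continuous section near a regular value $b$. Write this section as $b+t\mapsto(x_1(t),\dots,x_g(t))$, and put
\[
 \ell_f(t)=\sum_{i=1}^g\bigl(\delta(f(x_i(t)))-\delta(f(x_i(0)))\bigr).
\]
This map has the stated properties. So $\alpha_f$ is continuous at zero, and hence everywhere. Finally, $T_{f_1}+\dots+T_{f_a}$ is the image of a product of Jacobians under a continuous homomorphism to a Hausdorff group. It is therefore closed, and isomorphic to the quotient of a torus by a closed subgroup.
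\end{proof}

\section{Conjugation and the tori of the quotient}\label{sec:tori}
\subsection{Conjugate curves}
Choose a countable algebraically closed field $k\subset\C$ over which $X$ and the countably many irreducible components of $P$ are defined. Let $\Sigma=\operatorname{Aut}(\C/k)$. Acting on coordinates, an element $\sigma\in\Sigma$ permutes the points of $P$ and the subvarieties of $X$. It thus acts on $Z$ as an abstract group automorphism. The Chow form of a conjugate cycle is the conjugate Chow form, so $\delta(\sigma v)=\sigma\delta(v)$.

Applying $\sigma$ to the equations of a curve $f:C\to P$ gives the \emph{conjugate curve} $f^\sigma:C^\sigma\to P$. It satisfies
\begin{equation}\label{eq:conjugate}
 f^\sigma(\sigma x)=\sigma f(x),\qquad (f^\sigma)_*(\sigma D)=\sigma(f_*D)
\end{equation}
for $x\in C$ and $D\in\operatorname{Div}^0(C)$. Since $\PP^1$ is its own conjugate, \ref{F2} shows that $\sigma$ preserves both $G$ and $R$. The action is not continuous, and we never assume that it preserves $H$.

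Let $V\subset P$ be an irreducible closed subvariety defined over $k$. A point of $V$ is \emph{generic} if it lies on no proper closed subvariety of $V$ defined over $k$. Every $w\in P$ is a generic point of some such $V$. Namely, take the zero set of the prime ideal of polynomials over $k$ vanishing at $w$; it is irreducible over $\C$ because $k$ is algebraically closed.

\begin{lemma}\label{lem:orbit}
If $v$ is a generic point of $V$, then its orbit $\Sigma v$ is dense in $V$.
\end{lemma}
\begin{proof}
The nongeneric points form a countable union of nowhere dense closed sets, so the generic points are dense by Baire's theorem. Evaluation at two generic points gives two $k$-embeddings of the function field $k(V)$ into $\C$. Over both images, $\C$ has transcendence degree $2^{\aleph_0}$. The isomorphism between the images therefore extends to an element of $\Sigma$, which carries one point to the other.
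\end{proof}

\begin{lemma}\label{lem:torsion}
If $z\in G$ and $Nz\in R$ for some $N\geq1$, then $q(\sigma z)=q(z)$ for all $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
Write $z=\delta(w)$, and let $W\subset P$ be the irreducible variety over $k$ with generic point $w$. By Lemma~\ref{lem:components}, $\delta(W)\subset G$. For every $\tau\in\Sigma$ we have $N\delta(\tau w)=\tau(Nz)\in R$. The continuous map $Nq\delta:W\to Q$ thus vanishes on the dense set $\Sigma w$, and so on all of $W$.

Choose a curve $f:C\to W$ through $w$ and $\sigma w$. By \eqref{eq:generators}, the group $T_f$ is killed by $N$ and contains $q(\sigma z)-q(z)$. But $T_f$ is a quotient of the divisible group $J(C)$. Hence $T_f=NT_f=0$.
\end{proof}

\begin{proposition}\label{prop:conjugate}
For every curve $f:C\to P$ and every $\sigma\in\Sigma$, one has $T_{f^\sigma}=T_f$.
\end{proposition}
\begin{proof}
Let $D$ represent a torsion point of $J(C)$. A nonzero multiple of $f_*D$ lies in $R$, so Lemma~\ref{lem:torsion} and \eqref{eq:conjugate} give
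\[
 \alpha_f([D])=q(f_*D)=q\bigl((f^\sigma)_*(\sigma D)\bigr)\in T_{f^\sigma}.
\]
Torsion points are dense in $J(C)$, the map $\alpha_f$ is continuous, and $T_{f^\sigma}$ is closed. Therefore $T_f\subset T_{f^\sigma}$. The same argument for $f^\sigma$ and $\sigma^{-1}$ gives the reverse inclusion.
\end{proof}

\subsection{The exhaustion}
\begin{proposition}\label{prop:bounded}
Let $V$ be an irreducible component of $P$ with $\delta(V)\subset G$. Then $q\delta(V)$ is contained in a finite sum of tori of the form $T_f$.
\end{proposition}
\begin{proof}
Choose a point $v_0\in V(k)$, a generic point $v\in V$, and a curve $f$ in $V$ through both. Since $\sigma v_0=v_0$, the conjugate $f^\sigma$ passes through $v_0$ and $\sigma v$. Consequently
\[
 q\delta(\sigma v)-q\delta(v_0)\in T_{f^\sigma}=T_f\qquad(\sigma\in\Sigma).
\]
The points $\sigma v$ are dense in $V$ and $T_f$ is closed, so
\[
 q\delta(V)\subset q\delta(v_0)+T_f.
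\]
By \ref{F2}, the single element $q\delta(v_0)$ lies in a finite sum of tori of curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
List the irreducible components of $P$ that $\delta$ maps into $G$ as $V_1,V_2,\dots$. By Lemma~\ref{lem:components} their union is $\delta^{-1}(G)$. Let $\A_d$ be the sum of the tori that Proposition~\ref{prop:bounded} supplies for $V_1,\dots,V_d$. The $\A_d$ are closed tori by Lemma~\ref{lem:jacobian}. They increase, and they cover $Q$ because $q\delta(V_d)\subset\A_d$.

Suppose that $F\subset Q$ meets every $\A_d$ in a closed set. Then the inverse image of $F$ in $V_d$ is closed for every $d$. So $q^{-1}(F)$ is closed in $Z$, and $F$ is closed in $Q$. Thus $Q$ has the final topology of the $\A_d$.

The map $H_1(\A_d,\Z)\to H_1(\A_{d+1},\Z)$ is injective, and its cokernel is the free group $H_1(\A_{d+1}/\A_d,\Z)$. We can therefore extend a basis from each lattice to the next. These bases give isomorphisms $\A_d\cong\T^{r_d}$ under which each inclusion is that of the first coordinates. This identifies $Q$ with a weak product $\bigoplus_{j\in I}\T$, where $I$ is at most countable.

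The weak product is a CW complex exhausted by the finite subcomplexes $\A_d$, so each compact subset lies in some $\A_d$. It follows that $\pi_mQ=\operatorname{colim}_d\pi_m\A_d$. This group is zero for $m\geq2$, and for $m=1$ it is
\begin{equation}\label{eq:lattice}
 \Lambda=\operatorname{colim}_dH_1(\A_d,\Z)\cong\bigoplus\nolimits_{j\in I}\Z.\qedhere
\end{equation}
\end{proof}

\begin{remark}
The argument does not identify the tori. In particular, it does not yield the description of $H$ as the Albanese kernel for zero-cycles on a smooth variety \cite[Proposition 3.3]{Hu}. Theorem~\ref{thm:main} does not require that description.
\end{remark}

\section{The global section and the homotopy groups}\label{sec:section}
Keep the coordinates $Q=\bigoplus_{j\in I}\T$, and let $\iota_j:\R\to\T\subset Q$ parametrize the $j$th circle.

\begin{proposition}\label{prop:section}
The group $H$ is path connected, and $q$ has a continuous section $s$ with $s(0)=0$.
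\end{proposition}
\begin{proof}
We first lift each circle to a path. The image of $\iota_j$ lies in some $\A_d=T_{f_1}+\dots+T_{f_a}$, with $f_i:C_i\to P$. A surjection of tori is onto on Lie algebras, so $\iota_j=\sum_i\alpha_{f_i}\beta_i$ for one-parameter subgroups $\beta_i:\R\to J(C_i)$. For a large integer $N$, Lemma~\ref{lem:jacobian} allows us to define
\[
 \gamma_j:[-\tfrac12,\tfrac12]\longrightarrow G,\qquad
 \gamma_j(u)=N\sum_i\ell_{f_i}\bigl(\beta_i(u/N)\bigr).
\]
This path satisfies $\gamma_j(0)=0$ and $q\gamma_j=\iota_j$. Represent the coordinates of $t\in Q$ by numbers $t_j\in(-\frac12,\frac12]$, almost all zero, and put
\begin{equation}\label{eq:section}
 s(t)=\sum_j\gamma_j(t_j).
\end{equation}
The sum is finite, $qs=\operatorname{id}$, and $s(0)=0$.

Let $U\subset Q$ be the set where no coordinate equals $\frac12$. Each $U\cap\A_d$ is open in $\A_d$, and $s$ is continuous on it. By the final topology, $U$ is open and $s$ is continuous on $U$. Thus
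\[
 r(z)=z-s(q(z))
\]
is a continuous retraction of the open set $q^{-1}(U)$ onto $H$. Being connected, $H$ lies in one component $\Omega$ of $q^{-1}(U)$. This component is path connected because $G$ is a CW complex. Hence $H=r(\Omega)$ is path connected.

We can now close up the paths. The cycle $h_j=\gamma_j(\frac12)-\gamma_j(-\frac12)$ lies in $H$. Choose a path $\eta_j:[-\frac12,\frac12]\to H$ that vanishes on $[-\frac12,0]$ and ends at $h_j$, and replace $\gamma_j$ by $\gamma_j-\eta_j$. The new path still lifts $\iota_j$ and vanishes at zero, and its endpoints agree. With these paths, \eqref{eq:section} is continuous on every $\A_d$, and therefore on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and \textup{(iii)}]
Take $s$ from Proposition~\ref{prop:section}. Then $r(z)=z-s(q(z))$ retracts all of $G$ onto $H$, and $(r,q)$ is a continuous inverse to \eqref{eq:product}. The homeomorphism \eqref{eq:product} is $H$-equivariant and lies over $Q$. So $q$ is a trivial principal $H$-bundle, and a trivial bundle is numerable and a Hurewicz fibration.

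As a retract of the CW complex $G$, the space $H$ has CW homotopy type \cite[Proposition A.11]{Hatcher}. Let $O$ be a neighborhood of a point $h$ in $H$. Then $r^{-1}(O)$ contains a contractible neighborhood $O'$ of $h$ in $G$ \cite[Proposition A.4]{Hatcher}. Composing a contraction of $O'$ with $r$ contracts $O'\cap H$ within $O$. Thus $H$ is locally contractible. An additive section would embed $Q$ in the torsion free group $G$, which is impossible if $Q$ contains a circle. This proves (ii).

The product decomposition \eqref{eq:product} shows that, for every $m\geq1$, the inclusion of $H$ and the map $q$ induce an exact sequence
\[
 0\longrightarrow\pi_mH\longrightarrow\pi_mG\longrightarrow\pi_mQ\longrightarrow0.
\]
Its maps do not depend on $s$, and its middle term is $L_pH_{2p+m}(X)$. The last term is zero for $m\geq2$ and is given by \eqref{eq:lattice} for $m=1$. This proves (iii).
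\end{proof}

\end{document}
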